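\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\EndH}{\mathrm{End}_{\mathrm{Hdg}}}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Maximal complex multiplication and the different]{Maximal complex multiplication on $K3$ surfaces and the relative different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a CM field of degree at most $20$, and let $D$ be its different over the maximal totally real subfield. We prove that there is a complex projective $K3$ surface with complex multiplication by the ring of integers $O_E$ if and only if the abelian group $O_E/D$ can be generated by $22-[E:\Q]$ elements. This settles a question of Valloni. We also treat transcendental lattices of any rank over $O_E$, prove a local-global principle for arbitrary orders, and determine all the discriminant ideals that occur.
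\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a CM field of degree $2n$, with ring of integers $O_E$ and maximal totally real subfield $F$. All $K3$ surfaces in this paper are complex and projective, and $T_X$ denotes the transcendental lattice of $X$. The surface $X$ has {\it CM by $E$} when $T_X$ has rank $2n$ and $\EndH(T_X)$ is isomorphic to an order of $E$. When this order is $O_E$, the complex multiplication is called {\it maximal}, and $X$ is said to have {\it CM by $O_E$}.

\medskip
By a theorem of Taelman \cite{T}, surfaces with CM by $E$ exist exactly when $2n\leqslant 20$. Valloni \cite{V21} asked for the integral counterpart of this result.

\medskip
{\bf Question 1.} Which CM fields $E$ admit a $K3$ surface with CM by $O_E$?

\medskip
Valloni showed that all fields of degree $\leqslant 10$ do (\cite{V21}, Proposition 6.11). Bayer-Fluckiger \cite{B} related the question to ramification. She gave a sufficient condition and a different necessary one, both in terms of residue degrees (\cite{B}, Theorem 8.2 and Proposition 8.5; we always quote the arXiv version). From these she derived a positive answer for fields of degree $\leqslant 14$ and for cyclotomic fields of degree $\leqslant 20$, and negative examples in degrees $16$, $18$ and $20$.

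\medskip
We answer Question 1 for every CM field. Let $D\subset O_E$ be the different of $E/F$.

\medskip
\noindent
{\bf Theorem 1.} {\it Suppose that $2n\leqslant 20$. The following are equivalent.

{\rm (i)} There is a $K3$ surface with CM by $O_E$.

{\rm (ii)} There are infinitely many non-isomorphic $K3$ surfaces with CM by $O_E$, all in one isogeny class.

{\rm (iii)} The abelian group $O_E/D$ can be generated by $22-2n$ elements.}

\medskip
Condition (iii) is written out degree by degree in Corollary \ref{degrees}. It shows that the results of \cite{B} need a correction at the prime $2$. In degrees $12$ and $14$ the odd primes never give an obstruction, but dyadic ramification can. For instance, no $K3$ surface has CM by the ring of integers of the degree $12$ field $\Q(\zeta_{13}+\zeta_{13}^{-1},\sqrt{-1})$, contrary to Theorem 2 of \cite{B}; see Example \ref{dyadic} for a direct verification. Thus $10$ is the largest degree in which the answer is positive for all fields.

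\medskip
When (iii) fails, we can say exactly at which primes maximality is lost. The next result refines Taelman's theorem.

\medskip
\noindent
{\bf Theorem 2.} {\it Suppose that $2n\leqslant 20$, and let $\Sigma$ be the set of primes $p$ such that the $p$-part of $O_E/D$ needs more than $22-2n$ generators. If $X$ has CM by $E$, then every $p\in\Sigma$ divides the index of $\EndH(T_X)$ in $O_E$. There are infinitely many such $X$ for which this index has no other prime divisor and $\EndH(T_X)$ contains $D$.}

\medskip
One can also let $T_X\otimes\Q$ have dimension $m>1$ over $E$. Bayer-Fluckiger, van Geemen and Sch\"utt proved that, over $\Q$, every pair $(E,m)$ with $2nm\leqslant 20$ occurs (\cite{BGS}, Theorem B). Over $\Z$ there are precisely two kinds of exceptions (see Corollary \ref{higher}).

\medskip
\noindent
{\bf Theorem 3.} {\it Let $m\geqslant 2$ with $2nm\leqslant 20$. There is a $K3$ surface $X$ with $\EndH(T_X)\simeq O_E$ and ${\rm rank}(T_X)=2nm$, unless $D\subset 2O_E$ and $(2n,m)$ is $(4,5)$ or $(6,3)$. In these two cases there is none.}

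\medskip
These three theorems rest on a local-global principle which holds for all orders of $E$ (Theorem \ref{local-global}). We solve the resulting local problems for $O_E$ and for the orders needed in Theorem 2; we do not make them explicit for a general order.

\medskip
If $X$ has CM by $O_E$, then $T_X^\sharp/T_X\simeq O_E/\mathcal D_X$ for an ideal $\mathcal D_X$, the {\it discriminant ideal} of $X$. The following is the first question of \cite{B}.

\medskip
{\bf Question 2.} Which ideals of $O_E$ are discriminant ideals of $K3$ surfaces?

\medskip
Corollary 9.2 of \cite{B} deals with the case where $E/F$ has no dyadic ramification and $O_E/\mathcal D_X$ has fewer than $22-2n$ generators. Theorem \ref{ideals} gives the answer with neither restriction. As an application, we obtain in \S \ref{isogeny section}:

\medskip
\noindent
{\bf Theorem 4.} {\it Suppose that $E$ satisfies the conditions of Theorem 1. The $K3$ surfaces with CM by $O_E$ form finitely many isogeny classes if and only if $2n=20$ and the discriminant of $E$ is a square in $E$.}

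\medskip
As in \cite{T}, \cite{V21} and \cite{B}, the surfaces are obtained from lattices through the period map. Building hermitian forms from local data subject to one product formula is also the strategy of \cite{BT} and of \cite{B}, \S 4. The difficulty lies in the cases where the discriminant group has as many generators as the Picard lattice, and in Picard number $2$, where an auxiliary prime is not always available to repair the product formula. We express both the embedding conditions and the product formula through Gauss sums, which can be computed in the same way at dyadic and non-dyadic places. In Picard number $2$ we show that the product formula either holds automatically, or can be restored by rescaling one local lattice by a $p$-adic unit.

\section{Lattices, Gauss sums and embeddings}\label{lattice section}

By a {\it lattice} over $\Z$ or $\Z_p$ we mean a free module $L$ of finite rank with a symmetric bilinear form $q$ of non-zero determinant, with values in the base ring. It is {\it even} if $Q(x)=q(x,x)/2$ also has values in the base ring. We write $L^\sharp$ for the dual, $G_L=L^\sharp/L$ for the discriminant group, and $L(u)$ for $L$ with the form $uq$. An embedding is {\it primitive} when its image is a direct summand. For a finite abelian group $G$, put $\ell_p(G)=\dim_{{\bf F}_p}G/pG$. The {\it length} $\ell(G)=\max_p\ell_p(G)$ is the minimal number of generators of $G$.

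\medskip
Let $U$ be the hyperbolic plane and $\Lambda=U^3\oplus E_8(-1)^2$; this is the only even unimodular lattice of signature $(3,19)$. For every $p$, the lattice $\Lambda_p=\Lambda\otimes\Z_p$ is isomorphic to $U^{11}\otimes \Z_p$. In particular,
\begin{equation}\label{similar}
\Lambda_p(u)\simeq\Lambda_p\quad\text{for all } u\in\Z_p^\times .
\end{equation}

\begin{notation}
For $z,z'\in\C$, write $z\sim z'$ if $z=tz'$ with $t$ real and positive. Let $\psi$ be the character $x\mapsto e^{2\pi ix}$ of $\Q_p/\Z_p\subset\Q/\Z$. For an even $\Z_p$-lattice $L$, put
$$\gamma(L)=|G_L|^{-1/2}\sum_{x\in G_L}\psi(Q(x)),\qquad g(L)=\sum_{x\in L/pL}\psi(Q(x)/p).$$
\end{notation}

Both sums are multiplicative in orthogonal sums, and $|\gamma(L)|=1$. The integral of $\psi\circ Q$ over $x+L$ vanishes when $x\notin L^\sharp$. Hence
\begin{equation}\label{integral}
\gamma(L)\sim\int_M\psi(Q(x))\,dx
\end{equation}
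for every compact open subgroup $M\supset L^\sharp$ of $V=L\otimes\Q_p$. So $\gamma(L)$ depends only on $V$; it is the Weil index \cite{W}, and we also denote it by $\gamma(V)$. It equals $1$ if $V$ contains an even unimodular lattice, for instance if $V$ is hyperbolic. For a quadratic space $V$ over $\Q$ of signature $(r,s)$, Milgram's formula (\cite{MH}, Appendix 4) states that
\begin{equation}\label{Milgram}
\prod_p\gamma(V\otimes\Q_p)=e^{2\pi i(r-s)/8}.
\end{equation}

The next two lemmas restate Nikulin's embedding criterion (\cite{N}, Theorem 1.12.2) in terms of $g$. We prove them in the form in which they are used.

\begin{lemma}\label{local embedding}
Let $L$ be an even $\Z_p$-lattice of even rank $r\leqslant 20$, and put $\rho=22-r$. If $\ell(G_L)=\rho$, then $g(L)$ is real. The lattice $L$ embeds primitively into $\Lambda_p$ if and only if either $\ell(G_L)<\rho$, or $\ell(G_L)=\rho$ and $g(L)\geqslant 0$.
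\end{lemma}

\noindent
{\bf Proof.} Equip $\overline L=L/pL$ and $\overline\Lambda=\Lambda/p\Lambda$ with the reduction of $Q$; the space $\overline\Lambda$ is hyperbolic of dimension $22$. A primitive embedding induces an injective isometry $\overline L\to\overline\Lambda$. Conversely, such an isometry lifts. Indeed, let $\varphi:L\to\Lambda_p$ be linear and injective modulo $p$, with $Q(x)-Q(\varphi x)=p^kB(x,x)$ for some $k\geqslant 1$ and some $\Z_p$-valued bilinear form $B$. As $\varphi(L)$ is a direct summand of a unimodular lattice, there is a linear map $\eta:L\to\Lambda_p$ with $q(\varphi x,\eta y)=B(x,y)$. Then $\varphi+p^k\eta$ preserves $Q$ modulo $p^{k+1}$, and we pass to the limit.

\medskip
Write $\overline L=N\oplus R$, where $R$ is the radical of the bilinear form; its dimension is $\ell=\ell(G_L)$. If $\overline L\subset\overline\Lambda$, then $R\subset\overline L^\perp$, so $\ell\leqslant\rho$. Assume from now on that $\ell\leqslant\rho$. For any quadratic form $Q'$ on the dual space $R^*$, the form $(x,y)\mapsto Q(x)+y(x)+Q'(y)$ on $R\times R^*$ is non-degenerate. Thus $\overline L$ lies in a non-degenerate space $N'=N\oplus(R\times R^*)$ of dimension $r+\ell$.

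\medskip
If $\ell<\rho$, we obtain a hyperbolic space by adding to $N'$ a non-degenerate space of dimension $\rho-\ell$ with a suitable discriminant. (For $p=2$ the integer $\ell$ is even, and we use the Arf invariant.)

\medskip
Suppose that $\ell=\rho$, so that $\dim N$ is even. If $Q$ is non-zero on $R$, then $p=2$ and $Q$ is linear on $R$, whence $g(L)=0$. In this case $Q'$ can be chosen so that $R\times R^*$ is the sum of a hyperbolic space and of the form $x^2+xy+cy^2$, for either $c\in{\bf F}_2$. One of the two choices makes $N'$ hyperbolic.

\medskip
If $Q$ vanishes on $R$, then $g(L)$ is positive when $N$ is hyperbolic and negative otherwise, because the Gauss sum of a hyperbolic plane is $p$ and that of an anisotropic plane is $-p$. If $N$ is hyperbolic, so is $N'$. Conversely, if $\overline L\subset\overline\Lambda$, then $N^\perp$ has dimension $2\rho$ and contains $R$. So $N^\perp$ is hyperbolic, and therefore $N$ is hyperbolic. \qed

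\begin{lemma}\label{global embedding}
Let $L$ be an even lattice of signature $(2,r-2)$, with $r\leqslant 20$. If $L\otimes\Z_p$ embeds primitively into $\Lambda_p$ for all $p$, then $L$ embeds primitively into $\Lambda$.
\end{lemma}

\noindent
{\bf Proof.} By the Hasse--Minkowski theorem (\cite{OM}, 66:3) we may assume that $L\subset\Lambda\otimes\Q$. For almost all $p$, the lattice $L\otimes\Z_p$ is then a primitive sublattice of $\Lambda_p$. For each other $p$, Witt's theorem gives an isometry $s_p$ of $\Lambda\otimes\Q_p$ such that $L\otimes\Z_p$ is a primitive sublattice of $s_p\Lambda_p$. Replace $\Lambda_p$ by $s_p\Lambda_p$ at these primes. The resulting lattice contains $L$ primitively, and it is even and unimodular of signature $(3,19)$. \qed

\section{$O_E$-lattices over local fields}\label{local section}

This section contains the local computations. Write $E=F(\sqrt\theta)$, let $\Delta$ be the discriminant of $E$, and let $D_F$ be the different of $F$; the different of $E$ is $D_FD$.

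\begin{notation}
Let $v$ be a finite place of $F$ above $p$. We denote by $O_v$ the ring of integers of $F_v$, and put $E_v=E\otimes_FF_v$ and $O_{E,v}=O_E\otimes_{O_F}O_v$. Let $e_v$ and $f_v$ be the ramification index and the residue degree of $F_v/\Q_p$, and let $d_v$ be the valuation at $v$ of the discriminant of $E/F$. The words {\it split}, {\it inert} and {\it ramified}, applied to $v$, refer to $E/F$. Let $\chi_v=(\,\cdot\,,\theta)_v$ be the norm residue character; its conductor has exponent $d_v$.
\end{notation}

Since $\Delta$ and ${\rm N}_{F/\Q}(\theta)$ agree up to a square, we have
\begin{equation}\label{projection}
\prod_{v|p}\chi_v(t)=(t,\Delta)_p\quad\text{for } t\in\Q_p^\times .
\end{equation}
If $\fa\subset O_F$ is a non-zero ideal and $a_v=v(\fa)$, then counting the elements of $O_E/(\fa D+pO_E)$ gives
\begin{equation}\label{length}
\ell_p(O_E/\fa D)=\sum_{v|p}f_v\min(2a_v+d_v,\,2e_v).
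\end{equation}

A {\it hermitian space} of rank $m$ over $E$, $E\otimes\Q_p$ or $E_v$ is a free module $W$ of rank $m$ with a non-degenerate hermitian form $h$. We regard it as a quadratic space over $\Q$ or $\Q_p$ by setting $q=\Tr\circ h$. Then $Q(x)$ is the trace of $h(x,x)$ from $F$, $F\otimes \Q_p$ or $F_v$. Diagonalizing $h$, one sees that over $E$ and over $E\otimes\Q_p$
\begin{equation}\label{determinant}
\det(q)=(-1)^{nm}\Delta^m\quad\text{modulo squares}.
\end{equation}
A {\it lattice in $W$} is always of full rank. Its {\it multiplier ring} is the ring of scalars that preserve it, and it is an {\it $O_E$-lattice} if it is stable under $O_E$. An $O_E$-lattice over $E\otimes\Q_p$ is an orthogonal sum of $O_E$-lattices over the $E_v$ with $v|p$, and these are free $O_{E,v}$-modules.

\medskip
For $\beta\in F_v^\times$, let $\langle\beta\rangle_v$ be $O_{E,v}$ with the form $h(x,y)=\beta x\overline y$. Let $H_v$ be $O_{E,v}^2$ with the Gram matrix $\left(\begin{smallmatrix}0&\eta\\ \overline\eta&0\end{smallmatrix}\right)$, where $\eta$ generates $(D_FD)^{-1}O_{E,v}$. As a $\Z_p$-lattice, $H_v$ is a sum of copies of $U$. So it is even and unimodular, with $\gamma(H_v)=1$ and $g(H_v)>0$.

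\begin{lemma}\label{even}
An $O_E$-lattice $L$ over $E_v$ is even if and only if $h(x,x)\in D_F^{-1}O_v$ for all $x\in L$. In particular, $\langle\beta\rangle_v$ is an even lattice if and only if $v(\beta D_F)\geqslant 0$, and its discriminant group is then $O_{E,v}/\beta D_FD\,O_{E,v}$.
\end{lemma}

\noindent
{\bf Proof.} For $z\in O_{E,v}$ we have $Q(zx)=\Tr_{F_v/\Q_p}(z\overline z\,h(x,x))$. It therefore suffices to show that the $\Z_p$-span $A$ of the norms $z\overline z$ is $O_v$. Note that $A$ is a closed subring of $O_v$ which contains all traces $z+\overline z$. This settles the case where $v$ is not ramified. If $v$ is ramified, $A$ contains a uniformizer of $F_v$. It also maps onto the residue field, in which every element is a sum of two squares. Hence $A=O_v$. Finally, the dual of $\langle\beta\rangle_v$ is $(\beta D_FD)^{-1}O_{E,v}$. \qed

\medskip
In rank one, the lemma says that the discriminant ideal of an even lattice is divisible by $D$. We claim no novelty for this fact; compare \cite{V23}. It extends to all odd ranks as follows.

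\begin{prop}\label{lower bound}
If $L$ is an even $O_E$-lattice of odd rank over $E_v$, then $O_{E,v}/DO_{E,v}$ is a quotient of $G_L$.
\end{prop}

\noindent
{\bf Proof.} We may assume that $v$ is ramified. Write $O_{E,v}=O_v[\pi]$ and $\delta=\pi-\overline\pi$. Then $\delta$ generates $DO_{E,v}$, we have $\overline\delta=-\delta$, and conjugation is trivial modulo $\delta$. Let $c$ generate $D_FO_v$, and let $A$ be the Gram matrix of $c\delta h$ in a basis of $L$. Its entries lie in $O_{E,v}$, and its cokernel is $G_L$. We have ${}^t\overline A=-A$, and by Lemma \ref{even} the diagonal entries of $A$ are divisible by $\delta$. So $A$ is congruent modulo $\delta$ to an alternating matrix $A'$ over $O_{E,v}$. Being of odd size, $A'$ is singular, and its cokernel maps onto $O_{E,v}$. The cokernels of $A$ and $A'$ agree modulo $\delta$, and the result follows. \qed

\begin{prop}\label{Gauss}
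Let $L=\langle\beta\rangle_v$, with $a=v(\beta D_F)\geqslant 0$.

\medskip
{\rm (i)} We have $\gamma(L)=\chi_v(\beta)\tau_v$, where $\tau_v$ does not depend on $\beta$. Moreover $\gamma(L)=1$ if $v$ is split, and $\gamma(L)=(-1)^a$ if $v$ is inert.

\medskip
{\rm (ii)} We have
$$g(L)\sim\begin{cases}\chi_v(p)\gamma(L)&\text{if } a\leqslant e_v-d_v,\\ 0&\text{if } e_v-d_v<a<e_v,\\ 1&\text{if } a\geqslant e_v.\end{cases}$$
\end{prop}

\noindent
{\bf Proof.} Put $\psi_v=\psi\circ\Tr_{F_v/\Q_p}$; the largest fractional ideal on which it is trivial is $D_F^{-1}O_v$. Put $k=p^{f_v}$, and give $O_v$ and $O_{E,v}$ measure $1$. For $b\in F_v^\times$, set
$$J(b)=\int_{O_{E,v}}\psi_v(bx\overline x)\,dx,\qquad c=-v(bD_F).$$
Clearly $J(b)=1$ if $c\leqslant 0$. We claim that there is a constant $\tau_v$ of modulus $1$ such that
\begin{equation}\label{J}
J(b)=0\ \text{ if } 0<c<d_v,\qquad J(b)\sim\chi_v(b)\tau_v\ \text{ if } c\geqslant d_v.
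\end{equation}

If $v$ is split, the norm is $(x_1,x_2)\mapsto x_1x_2$, and $J(b)=k^{-c}$ for $c\geqslant 0$. We take $\tau_v=1$.

\medskip
If $v$ is inert, the elements of valuation $j$ have measure $k^{-2j}(1-k^{-2})$, and their norms are uniformly distributed among the elements of $F_v$ of valuation $2j$. The mean of $\psi_v(bt)$ over the latter is $1$, $-1/(k-1)$ or $0$, according as $2j\geqslant c$, $2j=c-1$ or $2j<c-1$. Summing over $j$ gives $J(b)=(-k)^{-c}$ for $c\geqslant 0$. We take $\tau_v=(-1)^{v(D_F)}$.

\medskip
If $v$ is ramified, the norm preserves the normalized valuation, and its image is the kernel of $\chi_v$. So it carries $dx$ to the measure $(1+\chi_v(t))\,dt$ on $O_v$. For $c>0$ this gives
$$J(b)=\int_{O_v}\chi_v(t)\psi_v(bt)\,dt\sim\chi_v(b)\int_{bO_v}\chi_v(s)\psi_v(s)\,ds.$$
The character $\chi_v$ has conductor exponent $d_v\geqslant 1$. By the classical evaluation of Gauss sums (\cite{Ta}, \S 2.5), the integral of $\chi_v\psi_v$ over the elements of valuation $j$ is non-zero exactly when $j=-v(D_F)-d_v$. These elements lie in $bO_v$ if and only if $c\geqslant d_v$. This proves (\ref{J}).

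\medskip
By (\ref{integral}) we have $\gamma(L)\sim J(\beta p^{-2j})$ for large $j$, which gives (i). We also have $g(L)\sim J(\beta/p)$, where now $c=e_v-a$, and this gives (ii). \qed

\begin{coro}\label{scaling}
For a hermitian space $W$ of rank $m$ over $E_v$, we have $\gamma(W)=\chi_v(\det h)\tau_v^m$. If $L$ is an even lattice in a hermitian space of rank $m$ over $E\otimes\Q_p$, then
$$\gamma(L(u))=(u,\Delta)_p^m\,\gamma(L)\quad\text{for all } u\in\Z_p^\times.$$
\end{coro}

\noindent
{\bf Proof.} Diagonalize $h$, and apply Proposition \ref{Gauss} (i) and (\ref{projection}). \qed

\section{Hermitian spaces and $K3$ surfaces}\label{K3 section}

From now on $m\geqslant 1$ is an integer with $2nm\leqslant 20$, and we put
$$\rho=22-2nm.$$
The signature of a hermitian space over $E$ means that of $q$. We use two standard facts (see \cite{J}; both are immediate at split places). Hermitian spaces over $E_v$ are classified by their rank and by $\chi_v(\det h)$. If $v$ does not divide $\Delta$, a unimodular $O_E$-lattice over $E_v$ is a sum of copies of $\langle 1\rangle_v$.

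\begin{prop}\label{gluing}
For each $p$, let $L_p$ be an even lattice in a hermitian space $W_p$ of rank $m$ over $E\otimes\Q_p$. Assume that $L_p$ is a unimodular $O_E$-lattice for almost all $p$. Then
\begin{equation}\label{sign}
\prod_p\gamma(L_p)=\pm\, i^{\,2-nm}.
\end{equation}
The sign is $+$ if and only if the pairs $(W_p,L_p)$ are isomorphic to the completions of a pair $(W,L)$, where $W$ is a hermitian space over $E$ of signature $(2,2nm-2)$ and $L$ is a lattice in $W$.
\end{prop}

\noindent
{\bf Proof.} Write $W_p=\bigoplus_{v|p}(W_v,h_v)$; we have $\chi_v(\det h_v)=1$ for almost all $v$. Fix an inert place $v_0$. The values of the characters $\chi_v$ at non-split places, real ones included, can be prescribed subject only to the product formula (\cite{OM}, 71:19). So there is an $\alpha\in F^\times$, positive at exactly one real place, such that $W=\langle\alpha,-1,\dots,-1\rangle$ satisfies $W\otimes F_v\simeq W_v$ for all finite $v\ne v_0$. The signature of $W$ is $(2,2nm-2)$.

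By Corollary \ref{scaling} we have $\gamma(W_{v_0})=\pm\gamma(W\otimes F_{v_0})$, with the sign $+$ exactly when the two spaces are isomorphic. Now (\ref{Milgram}), applied to $W$, gives (\ref{sign}) with the same sign.

Suppose that the sign is $+$. Any $O_E$-lattice in $W$ is unimodular at almost all $p$, hence isomorphic to $L_p$ at almost all $p$. Changing it at the remaining primes yields $L$. The converse follows from (\ref{Milgram}). \qed

\begin{defn}
Let $O$ be an order of $E$. A $K3$ surface $X$ is {\it of type $(O,m)$} if $\EndH(T_X)\simeq O$ and $T_X$ has rank $2nm$. Two $K3$ surfaces $X$ and $Y$ are {\it isogenous} if $T_X\otimes\Q$ and $T_Y\otimes\Q$ are Hodge isometric.
\end{defn}

Let $X$ be of type $(O,m)$. By Zarhin's theorem \cite{Z}, the adjoint involution of the intersection form is complex conjugation on $E$. Hence $T_X$ is an even lattice with multiplier ring $O$ in a hermitian space of signature $(2,2nm-2)$, and it embeds primitively into $\Lambda$. The converse is well known; see \cite{B}, \S 7 and \cite{BGS}. We need it in the following form.

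\begin{prop}\label{period}
Let $W$ be a hermitian space over $E$ of signature $(2,2nm-2)$. There is a Hodge structure on $W$ with the following property. Every lattice $L$ in $W$ that embeds primitively into $\Lambda$ is Hodge isometric to $T_X$ for a $K3$ surface $X$ of type $(O,m)$, where $O$ is the multiplier ring of $L$.
\end{prop}

\noindent
{\bf Proof.} Decompose $W\otimes\C$ into eigenspaces $W_\tau$, indexed by the embeddings $\tau:E\to\C$. They are totally isotropic, and ${\rm Aut}(\C)$ permutes them transitively. Let $\sigma$ be an embedding at which $h$ is not negative definite. The set $\Omega$ of $\omega\in W_\sigma$ with $q(\omega,\overline\omega)>0$ is open and non-empty.

A vector of $W$ orthogonal to $W_\sigma$ is orthogonal to every $W_\tau$, so it is zero. An element of $\End_\Q(W)$ that acts on $W_\sigma$ as a scalar acts on every $W_\tau$ as a scalar, so it lies in $(E\otimes\C)\cap\End_\Q(W)=E$. Avoiding countably many proper subspaces of $W_\sigma$, we can therefore choose $\omega\in\Omega$ which is orthogonal to no non-zero vector of $W$, and is not an eigenvector of any element of $\End_\Q(W)\smallsetminus E$. Put $W^{2,0}=\C\omega$. The algebra of Hodge endomorphisms of $W$ is then $E$.

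Embed $L$ primitively into $\Lambda$. By the surjectivity of the period map (\cite{H}, Chapter 7), $\omega$ is the period of a marked analytic $K3$ surface $X$. Its Picard lattice is $L^\perp$, of signature $(1,\rho-1)$. So $X$ is projective, $T_X=L$, and $\EndH(T_X)=O$. \qed

\section{A local-global principle for orders}\label{order section}

\begin{defn}
Let $O$ be an order of $E$. A {\it local model} of $(O,m)$ at $p$ is a lattice in a hermitian space of rank $m$ over $E\otimes\Q_p$ which has multiplier ring $O\otimes\Z_p$ and embeds primitively into $\Lambda_p$.
\end{defn}

\begin{theo}\label{local-global}
There is a $K3$ surface of type $(O,m)$ if and only if $(O,m)$ has a local model at every prime dividing the discriminant of $O$. In that case, some isogeny class contains infinitely many non-isomorphic surfaces of type $(O,m)$.
\end{theo}

\noindent
{\bf Proof.} If $X$ is of type $(O,m)$, the completions of $T_X$ are local models. Conversely, choose a local model $L_p$ at each prime dividing ${\rm disc}(O)$. At the other primes take $L_p=\bigoplus_{v|p}\langle 1\rangle_v^m$. This lattice is even and unimodular, so it is a local model by Lemma \ref{local embedding}. We show that the local models can be chosen so that the sign in (\ref{sign}) is $+$.

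\medskip
{\it Suppose that $\rho\geqslant 4$.} By Chebotarev's theorem there is an inert place $v$ with $f_v=1$ above a prime $p\nmid{\rm disc}(O)$. If the sign is $-$, replace one summand $\langle 1\rangle_v$ of $L_p$ by $\langle p\rangle_v$. By Proposition \ref{Gauss} (i), this changes the sign. The new discriminant group has length $2<\rho$, so we still have a local model.

\medskip
{\it Suppose that $\rho=2$ and that $\Delta^m$ is a square in $\Q$.} Here $nm=10$. By (\ref{determinant}), the orthogonal complement of $L_p$ in $\Lambda\otimes\Q_p$ is a plane of determinant $-1$, hence hyperbolic. Therefore $\gamma(L_p)=\gamma(\Lambda_p)=1$ for all $p$. As $i^{\,2-nm}=1$, the sign is $+$.

\medskip
{\it Suppose that $\rho=2$ and that $\Delta^m$ is not a square in $\Q$.} Then $m$ is odd, and some prime $p$ ramifies in the quadratic field $\Q(\sqrt\Delta)$. Choose $u\in\Z_p^\times$ with $(u,\Delta)_p=-1$. By (\ref{similar}), $L_p(u)$ is again a local model. By Corollary \ref{scaling} we have $\gamma(L_p(u))=-\gamma(L_p)$, so one of the two gives the sign $+$.

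\medskip
Proposition \ref{gluing} now provides a lattice $L$ with multiplier ring $O$ in a hermitian space $W$ of signature $(2,2nm-2)$. By Lemma \ref{global embedding}, it embeds primitively into $\Lambda$.

\medskip
To obtain infinitely many surfaces we use a split prime, as in \cite{B}, \S 8. Let $p$ be totally split in $E$ and prime to ${\rm disc}(O)\det(L)$. Then $L\otimes\Z_p$ is a sum of lattices $\langle 1\rangle_v=\Z_p\times\Z_p$. For $k\geqslant 1$, let $L_k\subset L$ be the sublattice obtained by replacing one of these by $p^k\Z_p\times\Z_p$. Its multiplier ring is still $O$. Its completion at $p$ is $U(p^k)\oplus U^{nm-1}$, for which the discriminant group has length $2$ and $g$ is positive. By Lemmas \ref{local embedding} and \ref{global embedding}, $L_k$ embeds primitively into $\Lambda$. Proposition \ref{period} gives isogenous surfaces of type $(O,m)$ with transcendental lattices $L_k$. The determinants of these lattices are distinct, so the surfaces are pairwise non-isomorphic. \qed

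\section{The existence criterion}\label{existence section}

In this section we prove Theorems 1, 2 and 3, and then give examples.

\begin{notation}
Put $\lambda_p=\ell_p(O_E/D)$. Let $\Sigma$ be the set of primes with $\lambda_p>\rho$ if $m$ is odd, and let $\Sigma=\varnothing$ if $m$ is even.
\end{notation}

By (\ref{length}), we have
\begin{equation}\label{lambda}
\lambda_p=\sum_{v|p\ \text{ramified}}f_v\leqslant n\quad(p\ne 2),\qquad \lambda_2=\sum_{v|2}f_v\min(d_v,2e_v)\leqslant 2n.
\end{equation}
At a dyadic place, $d_v$ is even or equal to $2e_v+1$, so $\lambda_2$ is even. We have $\lambda_2=2n$ if and only if $D\subset 2O_E$.

\begin{theo}\label{main}
{\rm (i)} If there is a $K3$ surface of type $(O,m)$, then every $p\in\Sigma$ divides $[O_E:O]$.

\medskip
{\rm (ii)} There is an order $O\supset D$, maximal at all primes outside $\Sigma$, for which some isogeny class contains infinitely many non-isomorphic $K3$ surfaces of type $(O,m)$.

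\medskip
In particular, surfaces of type $(O_E,m)$ exist if and only if $m$ is even or $\ell(O_E/D)\leqslant 22-2nm$.
\end{theo}

\noindent
{\bf Proof.} (i) Let $m$ be odd, let $X$ be of type $(O,m)$, and suppose that $p\nmid[O_E:O]$. Then $T_X\otimes\Z_p$ is an even $O_E$-lattice of odd rank. Proposition \ref{lower bound} and Lemma \ref{local embedding} give $\lambda_p\leqslant\ell_p(G_{T_X})\leqslant\rho$.

\medskip
(ii) For each $p|\Delta$ we construct a lattice $L_p$ in a hermitian space of rank $m$ over $E\otimes\Q_p$ which embeds primitively into $\Lambda_p$, and whose multiplier ring contains $D$ and is maximal if $p\notin\Sigma$. This is enough: we apply Theorem \ref{local-global} to the order which has these multiplier rings as completions and is maximal elsewhere.

\medskip
If $m$ is even, take the unimodular lattice $L_p=\bigoplus_{v|p}H_v^{m/2}$. If $m$ is odd, choose generators $\beta_v$ of $D_F^{-1}O_v$ and put
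$$M=\bigoplus_{v|p}\bigl(\langle\beta_v\rangle_v\oplus H_v^{(m-1)/2}\bigr).$$
By Lemma \ref{even}, $M$ is even and $G_M\simeq(O_E/D)\otimes\Z_p$. If $\lambda_p<\rho$, take $L_p=M$.

\medskip
Otherwise $\lambda_p>0$, so some place $w|p$ is ramified. Choose $u\in O_w^\times$ with $\chi_w(u)=-1$, and define $M'$ like $M$, with $u\beta_w$ in place of $\beta_w$. Then $G_{M'}\simeq G_M$. We apply Proposition \ref{Gauss} at $w$, where $a=0<e_w$, and get
$$\gamma(M')=-\gamma(M),\qquad g(M')\sim-g(M).$$
If $\lambda_p=\rho$, Lemma \ref{local embedding} shows that at least one of $M$ and $M'$ embeds primitively into $\Lambda_p$, and we take it as $L_p$.

\medskip
There remains the case $p\in\Sigma$. Consider the quadratic space $V=U^{nm-1}\oplus\langle 1,-\Delta^m\rangle$ over $\Q_p$. Every non-degenerate plane embeds into $U^2\otimes\Q_p$, and $nm+1\leqslant 11$, so $V$ embeds into $\Lambda\otimes\Q_p$. By (\ref{determinant}), the spaces $M\otimes\Q_p$, $M'\otimes\Q_p$ and $V$ have the same dimension and determinant. There are at most two quadratic spaces over $\Q_p$ with these invariants, and the first two spaces are distinguished by $\gamma$. So one of them is isomorphic to $V$, and we may assume that $M\subset\Lambda\otimes\Q_p$.

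Let $\Lambda'$ be a maximal even lattice of $\Lambda\otimes\Q_p$ containing $M$. All maximal even lattices of this space are isomorphic (\cite{OM}, 91:2), hence $\Lambda'\simeq\Lambda_p$. Take $L_p=\Lambda'\cap(M\otimes\Q_p)$, a primitive sublattice of $\Lambda'$. We have $M\subset L_p\subset M^\sharp$, and therefore $DL_p\subset DM^\sharp\subset M\subset L_p$. \qed

\medskip
Theorems 1 and 2 are the case $m=1$ of Theorem \ref{main}. Theorem 3 is the following corollary.

\begin{coro}\label{higher}
Let $m\geqslant 2$. There is no $K3$ surface of type $(O_E,m)$ if and only if $D\subset 2O_E$ and $(2n,m)$ is $(4,5)$ or $(6,3)$.
\end{coro}

\noindent
{\bf Proof.} If $\Sigma\ne\varnothing$, then $m$ is odd and $2n>\rho=22-2nm$. For $m\geqslant 3$ this leaves the two pairs of the statement, and for both of them $\rho=2n-2\geqslant n$. By (\ref{lambda}) and the parity of $\lambda_2$, the set $\Sigma$ is then non-empty exactly when $\lambda_2=2n$. \qed

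\medskip
In the same way, (\ref{lambda}) turns Theorem 1 into the following list.

\begin{coro}\label{degrees}
The necessary and sufficient condition for the existence of a $K3$ surface with CM by $O_E$ is:
$$\begin{array}{c|l}
[E:\Q]&\text{condition}\\ \hline
\leqslant 10&\text{none}\\
12&D\not\subset 2O_E\\
14&\lambda_2\leqslant 8\\
16&\lambda_p\leqslant 6\text{ for all }p\\
18&\lambda_p\leqslant 4\text{ for all }p\\
20&\lambda_p\leqslant 2\text{ for all }p
\end{array}$$
\end{coro}

\begin{example}\label{dyadic}
Let $F$ be totally real of degree $n\geqslant 6$ and of odd discriminant, and let $E=F(i)$. Then $O_E=O_F[i]$ and $D=2O_E$, so $\lambda_2=2n>22-2n$. No $K3$ surface has CM by $O_E$. One can take $F=\Q(\zeta_{13}+\zeta_{13}^{-1})$ in degree $2n=12$, and the subfield of degree $7$ of $\Q(\zeta_{29})$ in degree $2n=14$.

\medskip
Since this contradicts Theorem 8.2 and Corollary 8.4 of \cite{B}, we check it directly. At a dyadic place $v$, the transcendental lattice would be $O_v[i]$ with the form
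$$q(x+iy,x'+iy')=2\,\Tr_{F_v/\Q_2}\bigl(\beta(xx'+yy')\bigr).$$
Evenness means that $\Tr(\beta x^2)\in\Z_2$ for all $x\in O_v$. As $F_v/\Q_2$ is unramified, the squares span $O_v$, so $\beta\in O_v$. Hence all values of $q$ are even, and the discriminant group needs $2n$ generators. But it is also the discriminant group of the Picard lattice, whose rank is $22-2n<2n$.

The discrepancy comes from the bound on $\ell(G)$ in the proof of \cite{B}, Theorem 8.2. It counts a ramified dyadic place with weight $f_v$, whereas such a place contributes at least $f_v\min(d_v,2e_v)$.
\end{example}

\begin{example}
Every totally real field $F$ of degree $n\geqslant 6$ has infinitely many CM quadratic extensions for which the answer to Question 1 is negative. Indeed, let $\theta$ be totally negative, of odd valuation at each dyadic place. Then $d_v=2e_v+1$ at these places, and $\lambda_2=2n$.
\end{example}

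\begin{example}
Let $E=\Q(\zeta_{11},\sqrt d)$, where $d>1$ is squarefree and prime to $11$. Then $2n=20$, $\lambda_{11}=2$, and $\lambda_p=0$ for $p\ne 11$. So there are infinitely many $K3$ surfaces with CM by $O_E$. This is a boundary case, not covered by \cite{B}, Theorem 8.2. For a cyclotomic field, the group $O_E/D$ is trivial, of prime order, or of order $4$, and we recover Theorem 3 of \cite{B}.
\end{example}

\section{The possible discriminant ideals}\label{ideal section}

For the rest of the paper $m=1$, so $\rho=22-2n$. By Lemma \ref{even}, the discriminant ideal of a $K3$ surface with CM by $O_E$ has the form $\fa D$, with $\fa$ a non-zero ideal of $O_F$. Fix such an ideal $\fa$, and put $a_v=v(\fa)$.

\begin{defn}
A ramified place $v$ is {\it low} if $a_v\leqslant e_v-d_v$, and {\it high} if $a_v\geqslant e_v$. A prime $p$ is {\it critical} if $\ell_p(O_E/\fa D)=\rho$ and every ramified place above $p$ is low or high. For an inert place $v$, put $b_v=\max(a_v-e_v,0)$ if $v$ lies above a critical prime, and $b_v=a_v$ otherwise.
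\end{defn}

A ramified place that is not dyadic is always low or high. The numbers $\ell_p(O_E/\fa D)$ are given by (\ref{length}).

\begin{theo}\label{ideals}
There is a $K3$ surface with CM by $O_E$ and discriminant ideal $\fa D$ if and only if the following three conditions hold.

\medskip
{\rm (a)} We have $\ell(O_E/\fa D)\leqslant\rho$.

\medskip
{\rm (b)} If $p$ is critical and no ramified place above $p$ is low, then
$$\sum_{v|p\ \mathrm{inert}}\max(e_v-a_v,0)\equiv 0\pmod 2.$$

{\rm (c)} If every ramified place is low and lies above a critical prime (in particular, if no finite place is ramified), then
$$n+2\sum_{v\ \mathrm{inert}}b_v\equiv 2\pmod 4.$$
\end{theo}

\noindent
{\bf Proof.} The completions of an $O_E$-lattice of rank one with discriminant ideal $\fa D$ have the form $L_p=\bigoplus_{v|p}\langle\beta_v\rangle_v$, with $v(\beta_vD_F)=a_v$. By Lemma \ref{global embedding} and \S \ref{K3 section}, the surface exists if and only if the $\beta_v$ can be chosen so that every $L_p$ embeds primitively into $\Lambda_p$ and the sign in (\ref{sign}) is $+$.

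\medskip
Let $\gamma_v$ and $g_v$ be the two Gauss sums of $\langle\beta_v\rangle_v$; they are given by Proposition \ref{Gauss}. If $v$ is split, then $\gamma_v=1$ and $g_v>0$. If $v$ is inert, then $\chi_v(p)=(-1)^{e_v}$, so
\begin{equation}\label{inert}
\gamma_v=(-1)^{a_v},\qquad g_v\sim(-1)^{\max(e_v-a_v,0)}.
\end{equation}
If $v$ is ramified, we can {\it switch} at $v$, that is, multiply $\beta_v$ by a unit which is not a norm. This changes the sign of $\gamma_v$. If $v$ is low, then $g_v\ne 0$, and switching changes its sign too. For every choice of $\beta_v$, we have $g_v>0$ if $v$ is high, and $g_v=0$ if $v$ is neither low nor high.

\medskip
We first apply Lemma \ref{local embedding}. Condition (a) is necessary; assume that it holds. If $p$ is not critical, then $L_p$ embeds primitively for all choices. If $p$ is critical, then $g(L_p)$ is real and non-zero, and $L_p$ embeds primitively if and only if $g(L_p)>0$. When there is a low place above $p$, this can be achieved by switching. When there is none, it is equivalent to the congruence in (b), by (\ref{inert}). So local embeddings exist at all primes, for some choice of the $\beta_v$, if and only if (a) and (b) hold. Assume this, and make such a choice.

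\medskip
Suppose that some ramified place is not low, or lies above a non-critical prime. Switching at this place preserves the existence of the local embeddings and changes the sign in (\ref{sign}). So the surface exists.

\medskip
Suppose now that the hypothesis of (c) holds, and let $B_p$ be the sum of the $b_v$ over the inert places above $p$. If $p$ is not critical, no place above it is ramified, and $\gamma(L_p)=(-1)^{B_p}$. Let $p$ be critical. At split and at low places we have $\chi_v(p)\gamma_v\sim g_v$. At inert places, (\ref{inert}) gives $\chi_v(p)\gamma_v\sim(-1)^{b_v}g_v$. Multiplying these relations, and using $g(L_p)>0$ and (\ref{projection}), we get
$$\gamma(L_p)=(p,\Delta)_p\,(-1)^{B_p}.$$
Thus, for every $p$, the value $\gamma(L_p)$ is the same for all choices that embed primitively. By (\ref{similar}), $L_p(u)$ is such a choice for every $u\in\Z_p^\times$. Corollary \ref{scaling} then gives $(u,\Delta)_p=1$ for all $p$ and $u$. So no prime ramifies in $\Q(\sqrt\Delta)$, and $\Delta$ is a square. Therefore $\prod_p\gamma(L_p)=(-1)^{\sum b_v}$. This equals $i^{\,2-n}$ if and only if the congruence in (c) holds. \qed

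\section{Isogeny classes and Picard lattices}\label{isogeny section}

We apply Theorem \ref{ideals} in degree $20$. In this degree $\Delta>0$, so $\Delta$ is a square in $E$ if and only if it is a square in $F$.

\begin{lemma}\label{no inert}
Suppose that $2n=20$ and that $\Delta$ is a square in $E$. If $\fa D$ is the discriminant ideal of a $K3$ surface, then $a_v=0$ at every inert place.
\end{lemma}

\noindent
{\bf Proof.} Let $v|p$ be inert, with $a_v>0$. By (\ref{length}) and condition (a), we have $f_v=1$ and $\min(a_v,e_v)=1$, and $a_w=d_w=0$ at all other places $w|p$. So $p$ is critical, and condition (b) says that the sum of the $e_w$ over all inert $w|p$ is odd. By (\ref{projection}), we get $(p,\Delta)_p=-1$, and $(u,\Delta)_p=1$ for all $u\in\Z_p^\times$. Hence $\Q_p(\sqrt\Delta)$ is the unramified quadratic extension of $\Q_p$. It is contained in $F_v$, which contradicts $f_v=1$. \qed

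\medskip
\noindent
{\bf Proof of Theorem 4.} Let $X$ have CM by $O_E$. Its isogeny class is determined by the class in $F^\times/{\rm N}_{E/F}(E^\times)$ of the element $\alpha$ with $T_X\otimes\Q\simeq\langle\alpha\rangle$, together with the embedding through which $E$ acts on $H^{2,0}(X)$.

Suppose that $2n=20$ and that $\Delta$ is a square in $E$. By Lemma \ref{no inert}, $\chi_v(\alpha)=(-1)^{v(D_F)}$ at every inert place. So $\chi_v(\alpha)$ is independent of $X$ outside a fixed finite set of places. By the Hasse norm theorem, only finitely many classes of $\alpha$ occur.

\medskip
In the other cases, fix $X$. Let $\mathcal P$ be the set of primes $p\nmid\Delta\det(T_X)$ that lie below an inert place $v$ with $f_v=1$; if $2n=20$, we also require that $(p,\Delta)_p=-1$. This set is infinite by Chebotarev's theorem. Indeed, when $2n=20$ the fields $E$ and $F(\sqrt\Delta)$ are distinct quadratic extensions of $F$, and we take places of degree one that are inert in both.

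For $p\in\mathcal P$, replace the summand $\langle 1\rangle_v$ of $T_X\otimes\Z_p$ by $\langle p\rangle_v$, and call the result $L_p$. Then $\gamma(L_p)=-1$ and $\ell(G_{L_p})=2$. If $s$ is the number of inert places above $p$, then $g(L_p)\sim(-1)^{s-1}=-(p,\Delta)_p$, by (\ref{inert}) and (\ref{projection}). So $L_p$ embeds primitively into $\Lambda_p$.

Making this change at two primes of $\mathcal P$ preserves the sign in (\ref{sign}). Hence, for every $p\in\mathcal P$, there is a surface $Y$ with CM by $O_E$ and $\gamma(T_Y\otimes\Q_p)=-1$. A given quadratic space over $\Q$ has $\gamma=1$ at almost all primes, so these surfaces fall into infinitely many isogeny classes. \qed

\begin{example}
Let $E=\Q(\zeta_{25})$. Here $\Q(\sqrt\Delta)=\Q(\sqrt 5)\subset E$, so the surfaces with CM by $O_E$ form finitely many isogeny classes. As $\Delta$ is not a square in $\Q$, the surfaces with CM by $E$ form infinitely many (see \cite{BGS}, \S 8).
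\end{example}

\begin{example}
Let $E=\Q(\zeta_r)$ with $r=44$ or $66$. Then $D=O_E$ and $\Delta$ is a square. We claim that the Picard lattices of the surfaces with CM by $O_E$ are exactly the lattices $U(N)$, where $N\geqslant 1$ and every prime divisor of $N$ is $\equiv 1\pmod r$.

By Lemma \ref{no inert} and condition (a), the ideal $\fa$ is supported at split places with $f_v=1$, with at most one such place above each prime. The places above $11$ are inert, and the other places dividing $r$ have $f_v=5$. So the primes in question are $\equiv 1\pmod r$. Conversely, every such $\fa$ satisfies (a), (b) and (c). If $N$ is the norm of $\fa$, the Picard lattice has signature $(1,1)$ and discriminant group $(\Z/N\Z)^2$. It is therefore $S(N)$ with $S$ unimodular, and $S\simeq U$ because $N$ is odd. In particular, the primes $\equiv-1\pmod r$ allowed in Example 1 of \cite{B} do not occur.
\end{example}

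\end{document}
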